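\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc{Theorem}}[section]
\newtheorem{prop}[thm]{\sc{Proposition}}
\newtheorem{lem}[thm]{\sc{Lemma}}
\newtheorem{dfn}[thm]{\sc{Definition}}
\newtheorem{sublem}[thm]{\sc{Sublemma}}
\newtheorem{coroll}[thm]{\sc{Corollary}}
\newtheorem{question}[thm]{\sc{Open question}}
\newtheorem{eg}[thm]{\sc{Example}}
\newenvironment{example}{\begin{eg}\rm}{\end{eg}}

\DeclareMathOperator{\supp}{supp}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Ical}{\mathcal{I}}

\title{Thin sums matroids and forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the patterns of zeros which force the thin sums system of an infinite matrix to be a matroid. The answer is a forbidden subgraph condition, and it is the same for all fields and all cardinalities. It comes from a sufficient condition which includes both Higgs' theorem on algebraic cycles and the theorem of Bruhn and Diestel on thin families. The main step is to show that, when the circuits can be separated from the rows by separations of finite order, being a matroid is equivalent to a finiteness condition which does not mention maximal sets. Finally, we show that over every field there is a wild thin sums matroid with a contraction which is not a thin sums matroid. This answers questions of Afzali and Bowler and of Bowler and Carmesin.
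\end{abstract}

\section{Introduction}

A family $E \xrightarrow{f} k^A$ is a matrix over the field $k$, with set of columns $E$ and set of rows $A$. If the matrix is infinite, we may allow a relation between the columns to have infinitely many nonzero coefficients, as long as each row sees only finitely many nonzero terms. The sets of columns carrying no such relation form the {\em thin sums system} $M_{ts}(f)$. Bruhn and Diestel \cite{BD} proposed this as the notion of representability for the infinite matroids of \cite{axioms}. However, $M_{ts}(f)$ need not be a matroid, and the first problem raised by Afzali and Bowler in \cite{AB} is to say when it is.

\begin{question}\label{whenmat}
For which families $f$ is $M_{ts}(f)$ a matroid?
\end{question}

There are two classical results. Bruhn and Diestel showed that $M_{ts}(f)$ is a matroid if each row has only finitely many nonzero entries. Higgs \cite{Higgs} showed that the incidence matrix of a graph gives a matroid iff the graph contains no subdivision of the {\em Bean graph}, which is obtained from a double ray by joining one of its vertices to all the vertices on one side of it. For general $f$ there is a criterion in \cite{AB}, but it retains the maximality axiom (IM), which is the hardest axiom to check.

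Both classical conditions concern the positions of the nonzero entries. Our main result says exactly how much can be deduced from a prescribed pattern of zeros. Let $\Gamma$ be a bipartite graph with vertex classes $A$ and $E$, whose vertices we call rows and columns respectively. We say $f$ is {\em supported on} $\Gamma$ if $f(e)(a) = 0$ whenever $ae$ is not an edge of $\Gamma$. The smallest such graph is the {\em support graph} $\Gamma_f$.

\begin{dfn}
A {\em Bean subgraph} of $\Gamma$ consists of a tree $T \se \Gamma$ in which every row has degree 2, a row $a$ outside $T$, and an infinite fan from $a$ to $T$ all of whose paths end at rows.
\end{dfn}

\begin{thm}\label{main}
For any bipartite graph $\Gamma$ and any field $k$ the following are equivalent.
\begin{enumerate}
\item $M_{ts}(f)$ is a matroid for every $E \xrightarrow{f} k^A$ supported on $\Gamma$.
\item $M_{ts}(f)$ is a tame matroid for every $E \xrightarrow{f} k^A$ supported on $\Gamma$.
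\item $\Gamma$ has no Bean subgraph.
\end{enumerate}
\end{thm}

Here a matroid is {\em tame} if no circuit meets a cocircuit infinitely, and {\em wild} otherwise. The proof shows that $T$ can be taken to be a ray, a comb or a subdivided star.

For an individual matrix we can ask for less. Call a row {\em infinite} if it has infinitely many nonzero entries.

\begin{thm}\label{fans}
Suppose that in $\Gamma_f$ no row sends an infinite fan to a circuit of $M_{ts}(f)$, or to the set of infinite rows adjacent to a single column. Then $M_{ts}(f)$ is a tame matroid.
\end{thm}

This includes the theorem of Bruhn and Diestel, which is used in the proof, and the difficult direction of Higgs' theorem. It extends the latter from graphs to simplicial complexes of any dimension.

Behind these results is a criterion without (IM). The {\em order} of a set $P \se E$ is the dimension of the intersection of the thin spans of $P$ and $E \sm P$. We call $f$ {\em separable} if, for every circuit $o$ and row $a$, some set of finite order includes $o$ and contains only finitely many columns which are nonzero at $a$. A set is {\em sparse} if it meets every circuit finitely. We say $f$ has the {\em blocking property} if, whenever a set $Y$ does not span a column $e$, there is a sparse set $J$ disjoint from $Y$ such that $E \sm J$ does not span $e$.

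\begin{thm}\label{crit}
For separable $f$, the system $M_{ts}(f)$ is a matroid iff $f$ has the blocking property, and in that case it is tame.
\end{thm}

For separable $f$ the blocking property is automatic if only countably many rows are infinite (Corollary \ref{countable}), but not in general (Example \ref{game}). We do not answer Question \ref{whenmat} for individual families which are not separable.

The closest earlier work is that of Bowler and Carmesin. In \cite{det} they remove (IM) from the axioms for {\em countable} tame matroids. Whether this can be done for uncountable ground sets is asked in \cite{problems}. In \cite{trees} they build matroids by gluing along a given infinite tree. Carmesin \cite{topcycles} combined this with a tree-decomposition theorem for graphs to obtain an analogue of Higgs' theorem for topological cycles. We follow the same plan of working down a tree of finite separations. Our trees must accommodate columns and circuits, as well as rows, of any cardinality, and so they have two mutually dual kinds of node.

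Afzali and Bowler also ask whether the class of thin sums matroids is closed under taking minors, and they prove this for tame matroids. Bowler and Carmesin \cite{exmin} ask whether all binary thin sums matroids are tame. Both answers are negative.

\begin{thm}\label{minors}
There is a wild matroid which is a thin sums matroid over every field, and which has a contraction that is not a thin sums matroid over any field.
\end{thm}

Section \ref{pre} fixes notation. In Section \ref{deco} we construct the decompositions, and in Section \ref{cond} we use them to prove Theorem \ref{crit}. Theorems \ref{fans}, \ref{main} and \ref{minors} are proved in Sections \ref{block}, \ref{bean} and \ref{wild} respectively. In Section \ref{summary} we return to graphs and simplicial complexes.

\section{Preliminaries}\label{pre}

A set system on $E$, whose members are called independent, is a {\em matroid} \cite{axioms} if it contains $\emptyset$, is closed under subsets, and satisfies the following two axioms.

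\smallskip
(I3) If $I$ and $I'$ are independent, with $I'$ maximal and $I$ not, then $I + x$ is independent for some $x \in I' \sm I$.

(IM) Each independent subset of a set $X \se E$ extends to a maximal independent subset of $X$.
\smallskip

Throughout, $f$ denotes a family $E \xrightarrow{f} k^A$. For a row $a$ let $E_a$ be the set of columns $e$ with $f(e)(a) \neq 0$. A set of columns is {\em thin} if it meets each $E_a$ finitely. If $c \in k^E$ has thin support, we write $\partial c$ for the pointwise sum $\sum_e c(e)f(e) \in k^A$. We write $c_X$ for the function which agrees with $c$ on $X$ and is 0 elsewhere. The {\em thin span} $\spn{X}$ is the vector space of all $\partial c$ for which $\supp(c)$ is a thin subset of $X$. We say $X$ {\em spans} $e$ if $f(e) \in \spn{X}$.

A {\em dependence} is a function $c$ with thin support and $\partial c = 0$. A set is {\em independent} in $M_{ts}(f)$ if it includes the support of no nonzero dependence. A {\em circuit} is a minimal dependent set, and a {\em circuit vector} is a dependence whose support is a circuit. We use these words whether or not $M_{ts}(f)$ is a matroid.

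We need the following facts from \cite[Sections 3 and 4]{AB}. The first goes back to \cite{BG}, and the third in part to \cite{BD}.

\begin{lem}\label{facts}\
\begin{enumerate}
\item A system of affine equations over $k$, each involving finitely many unknowns, has a solution if each finite subsystem does.
\item The support of any dependence is a union of circuits.
\item The restriction of $M_{ts}(f)$ to a thin set is a matroid, and all its cocircuits are finite.
\item If $M_{ts}(f)$ is a matroid, then the closure of $X$ consists of the columns spanned by $X$.
\end{enumerate}
\end{lem}

We call $f$ {\em connected} if for every partition of $E$ into two nonempty sets some circuit meets both. By Lemma \ref{facts}(2), $M_{ts}(f)$ is always the direct sum of connected restrictions, its {\em components}. So it is a (tame) matroid if each component is. Components with just one element are trivially tame matroids.

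\begin{lem}\label{thinspan}
If $T$ is thin and $B \se T$ spans every element of $T$, then $\spn{B} = \spn{T}$.
\end{lem}
\begin{proof}
Let $v \in \spn{T}$ and consider the equations $\sum_{b \in B} x_b f(b)(a) = v(a)$ for $a \in A$. On any finite set of rows, $v$ agrees with a finite linear combination of columns from $T$, and this lies in $\spn{B}$. So Lemma \ref{facts}(1) applies.
\end{proof}

For $P, S \se E$ we put
$$G(P) = \spn{P} \cap \spn{E \sm P} \qquad\text{and}\qquad G_S(P) = \spn{S \cap P} \cap \spn{E \sm P}.$$
Thus $G_S(P)$ consists of the vectors $\partial c_P$ for dependences $c$ with $\supp(c) \cap P \se S$. The order of $P$ is $\lambda(P) = \dim G(P) \in \Nbb \cup \{\infty\}$. For each $P$ of finite order we fix a finite set $A(P)$ of rows such that vectors in $G(P)$ are determined by their values on $A(P)$.

\begin{lem}\label{approx}
Let $P$ have finite order. Then every $v \in G_S(P)$ is $\partial c_P$ for some finite linear combination $c$ of circuit vectors whose supports avoid $P \sm S$.
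\end{lem}
\begin{proof}
Let $v = \partial d_P$, where $d$ is a dependence whose support avoids $P \sm S$. Let $F$ be the finite set $\supp(d) \cap \bigcup_{a \in A(P)} E_a$. By Lemma \ref{facts}(2), we can remove any given element from the support of a dependence by subtracting a circuit vector whose support lies in that support. In finitely many such steps we remove all of $F$. The sum $c$ of the subtracted vectors agrees with $d$ on $F$ and has its support in $\supp(d)$. So $\partial c_P$ agrees with $v$ on $A(P)$, and is equal to $v$.
\end{proof}

For graphs we follow \cite{Diestel}. A {\em fan} from a vertex $a$ to a set $X$ is a set of nontrivial paths from $a$, each stopping at its first vertex in $X - a$, and disjoint except at $a$. Two sets of vertices are {\em finitely separated} if some finite set of vertices meets every path between them. Otherwise they are joined by infinitely many disjoint paths. In particular, if $a$ sends no infinite fan to $X$ then the neighbourhood of $a$ is finitely separated from $X$. The {\em star-comb lemma} says that for any infinite set $U$ of vertices in a connected graph there is a comb with infinitely many teeth, all in $U$, or a subdivided infinite star with all its leaves in $U$.

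\section{Connectivity and decompositions}\label{deco}

We shall need to decompose both $M_{ts}(f)$ and $\Gamma_f$, so we begin in a setting which covers both.

\begin{dfn}
A {\em connectivity function} on a set $V$ is a map $\mu$ from the subsets of $V$ to $\Nbb \cup \{\infty\}$ such that
\begin{enumerate}
\item $\mu(X) = \mu(V \sm X)$, and $\mu(X)$ is finite if $X$ is;
\item $\mu(X \cap X') + \mu(X \cup X') \leq \mu(X) + \mu(X')$;
\item if $\mu \leq m$ on all members of a nonempty chain, then $\mu \leq m$ on its union.
\end{enumerate}
\end{dfn}

The sets on which such a function is finite are closed under finite unions, intersections and complements. For $X \se A \cup E$, let $\mu_f(X)$ be the least number of vertices needed to cover all edges of $\Gamma_f$ between $X$ and its complement.

\begin{lem}\label{conn}
Both $\lambda$ and $\mu_f$ are connectivity functions, and $\lambda(X \cap E) \leq \mu_f(X)$.
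\end{lem}
\begin{proof}
Condition (1) is clear in both cases. An inequality $\lambda(P) \geq m$ is witnessed by $m$ dependences $c$ and a finite set of rows on which the vectors $\partial c_P$ are linearly independent. Such a witness depends only on the intersection of $P$ with a certain finite set of columns. This gives (3) for $\lambda$.

For (2), take witnesses that $\lambda(P \cap Q) \geq m_1$ and $\lambda(P \cup Q) \geq m_2$. Let $T$ be the union of the supports of their dependences, let $A'$ be the set of their rows, and let $F$ be the finite set $T \cap \bigcup_{a \in A'} E_a$. Let $W$ be the space of all $c_F$ for dependences $c$ supported in $T$. For $X \se E$ let $\nu(X)$ be the codimension in $W$ of $\{u \in W \mid u_X \in W\}$. This is the usual connectivity of $X \cap F$ in the finite matroid with space of dependences $W$, so $\nu$ is submodular. Now let $c$ be a dependence supported in $T$. If $\partial c_X = 0$ then $c_{F \cap X} \in W$, so $\nu \leq \lambda$. If $c_{F \cap X} \in W$ then $\partial c_X$ vanishes on $A'$, so $\nu(P \cap Q) \geq m_1$ and $\nu(P \cup Q) \geq m_2$. Thus $m_1 + m_2 \leq \lambda(P) + \lambda(Q)$.

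By K\"onig's theorem, $\mu_f(X) \geq m$ iff there are $m$ disjoint edges leaving $X$, which gives (3) for $\mu_f$. Also, $\mu_f(X)$ is the least order of a separation $(B, C)$ of $\Gamma_f$ with $X$ in $B$ and its complement in $C$. This gives (2), since $(B \cap B', C \cup C')$ and $(B \cup B', C \cap C')$ are separations whose orders have the same sum as those of $(B, C)$ and $(B', C')$.

Finally, let $Z$ cover the edges leaving $X$, and let $P = X \cap E$. Suppose a dependence $c$ vanishes on $Z \cap E$, and let $a \notin Z$ be a row. Then $\partial c_P(a) = \partial c(a) = 0$ if $a \in X$, and $\partial c_P(a)$ is an empty sum if $a \notin X$. So $\partial c_P$ is supported on $Z \cap A$. Hence $\lambda(P) \leq |Z|$.
\end{proof}

The next lemma is what allows us to handle uncountable families. The tight sets in its proof are modelled on the important separators of Marx \cite{Marx}.

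\begin{lem}\label{partition}
Let $\mu$ be a connectivity function on $V$, and let $L \se V$. Call $X$ {\em small} if both $\mu(X)$ and $X \cap L$ are finite. Then $V$ has a partition into small sets such that every small set meets only finitely many parts, and every element of $L$ forms a part on its own.
\end{lem}
\begin{proof}
The function $w(X) = \mu(X) + |X \cap L|$ also satisfies (2) and (3). Call a small set {\em tight} if $w$ is strictly larger on all its proper supersets. Every small set lies in a tight one: minimise $w$ over its supersets, and take a maximal minimiser by Zorn's Lemma. So the tight sets form a directed family with union $V$.

If $P$ is tight and $X$ is small, then submodularity gives $w(X \cap P) \leq w(X)$, with strict inequality unless $X \se P$. Applying this twice shows that an intersection of two tight sets is tight. Moreover, a chain of tight subsets of a tight set $P$ has at most $w(P) + 1$ members. It follows that for any nonempty directed family $\Ical$ of tight sets there is $Q \in \Ical$ with
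\begin{equation}\label{stab}
P \cap \bigcup \Ical = P \cap Q.
\end{equation}

We show by induction on $|\Ical|$ that $\bigcup \Ical$ has a partition into small sets of which each tight set meets only finitely many. If $\Ical$ is finite then it has a largest member, and one part suffices. If it is infinite, then by Iwamura's lemma it is the union of a well-ordered chain of nonempty directed subfamilies $\Ical_\alpha$ of smaller cardinality. Let $U_\alpha = \bigcup \Ical_\alpha$ and $U_{<\alpha} = \bigcup_{\beta < \alpha} U_\beta$. Partition each $U_\alpha$ by induction, and remove $U_{<\alpha}$ from its parts. These remain small by \eqref{stab}, applied to $\bigcup_{\beta<\alpha}\Ical_\beta$, since each part lies in a tight set. For tight $P$, the sets $P \cap U_\alpha$ form a chain of tight sets. So $P$ meets only finitely many of the sets $U_\alpha \sm U_{<\alpha}$, and hence only finitely many parts. This completes the induction.

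Now take $\Ical$ to consist of all tight sets, and split off from each part its finitely many elements of $L$.
\end{proof}

Call $K \se E$ {\em remote} if for each row $a$ there is a set $R \supseteq K$ of finite order with $R \cap E_a$ finite. Remote sets are thin, and they are closed under subsets and finite unions. The family $f$ is separable iff all its circuits are remote.

\begin{dfn}
A {\em splitting} of a set $P \se E$ of finite order is a partition of $P$ into sets of finite order which is of one of the following types:
\begin{itemize}
\item {\em circuit-finite}: each circuit meets only finitely many parts;
\item {\em row-finite}: each $E_a$ meets only finitely many parts.
\end{itemize}
A {\em decomposition} of $f$ is a sequence of partitions $\Pcal_0 = \{E\}, \Pcal_1, \Pcal_2, \ldots$ of $E$, each obtained from the last by replacing every part by a splitting of it. A {\em branch} is a decreasing sequence of parts $P_n \in \Pcal_n$, none of which is a singleton. The decomposition is {\em exhaustive} if every branch has empty intersection.
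\end{dfn}

So in an exhaustive decomposition every column eventually forms a part on its own. By induction on $n$, any decomposition has the following property.
\begin{equation}\label{both}
\text{Only finitely many parts of $\Pcal_n$ meet both a given circuit and a given $E_a$.}
\end{equation}

For the rest of this section, suppose that $f$ is separable and connected, and that $|E| \geq 2$. For each $P$ of finite order, use Lemma \ref{approx} to fix a nonempty finite union $K(P)$ of circuits such that every vector in $G(P)$ is $\partial c_P$ for a dependence $c$ supported in $K(P)$.

\begin{lem}\label{empty}
Let $P_0 \supseteq P_1 \supseteq \cdots$ have finite order. Suppose that each $P_{n+1}$ is disjoint from $K(P_n)$ and from $E_a$ for all $a \in A(P_n)$. Then $P_\infty = \bigcap_n P_n$ is empty.
\end{lem}
\begin{proof}
Suppose not. Since $P_\infty \neq E$, some circuit vector $c$ has support meeting both $P_\infty$ and its complement. Then $c_{P_\infty}$ is not a dependence, so $\partial c_{P_\infty}(a) \neq 0$ for some row $a$. Choose $R \supseteq \supp(c)$ of finite order with $R \cap E_a$ finite. Dropping finitely many terms of the sequence, we may assume that
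\begin{equation}\label{deep}
R \cap E_a \cap P_0 \se P_\infty.
\end{equation}
For each $n$ choose a dependence $d^n$ supported in $K(P_n)$ with $\partial d^n_{P_n} = \partial c_{P_n}$. Then $c^n = d^n_{P_n} + c_{E \sm P_n}$ is a dependence which agrees with $c$ outside $P_n$ and vanishes on $P_{n+1}$.

As $R$ has finite order, the vectors $\partial c^2_R, \partial c^4_R, \ldots$ are linearly dependent. So for some even $n \geq 2$ there is a combination $u = c^n + \sum_{m \leq n-2} \alpha_m c^m$ for which $u_R$ is a dependence. On $P_{n-1} \sm P_n$ we have $u_R = c$. The rows in $A(P_{n-1})$ vanish on $P_n$, so the vectors $\partial u_{R \cap P_{n-1}}$ and $\partial c_{P_{n-1}}$ of $G(P_{n-1})$ agree on those rows. Hence they are equal. But by \eqref{deep} their values at $a$ are $0$ and $\partial c_{P_\infty}(a)$ respectively, a contradiction.
\end{proof}

\begin{prop}\label{exhaust}
For any countable set $A_0$ of rows, $f$ has an exhaustive decomposition in which each branch is eventually disjoint from $E_a$ for each $a \in A_0$.
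\end{prop}
\begin{proof}
By a {\em task} we mean a set $L$ which is either some $E_a$ or remote. Apply Lemma \ref{partition} to $\lambda$ and $L$. In the first case every circuit lies in a small set. In the second every $E_a$ does, namely in $(E \sm R) \cup (R \cap E_a)$, where $R$ is as in the definition of remoteness. So intersecting the resulting partition with any $P$ of finite order gives a splitting of $P$, in which all parts meeting $L$ are singletons. We call this {\em carrying out} the task on $P$.

We build the decomposition recursively. Each part $P$ is given, when it is created, a list of tasks consisting of $K(P)$ and the $E_a$ with $a \in A(P) \cup A_0$. Fix an enumeration $(i_n, j_n)$ of $\Nbb^2$ with $i_n \leq n$. On each part of $\Pcal_n$ we carry out task number $j_n$ of its ancestor in $\Pcal_{i_n}$, if there is such a task. Then along any branch every task of every part is eventually carried out, and later parts are disjoint from it. So Lemma \ref{empty} applies to a subsequence of each branch.
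\end{proof}

\section{A criterion for $M_{ts}$ to be a matroid}\label{cond}

In this section we prove Theorem \ref{crit}. The first lemma lets us transfer questions about remote sets to thin restrictions.

\begin{lem}\label{teeth}
Let $Y$ be independent and $K$ remote. Then the union $T$ of $K$ with the supports of all dependences supported in $Y \cup K$ is thin.
\end{lem}
\begin{proof}
Given a row $a$, choose $R \supseteq K$ of finite order with $R \cap E_a$ finite. For a dependence $c$ supported in $Y \cup K$, the function $c_{E \sm R}$ is supported in $Y$. So it is determined by $\partial c_{E \sm R} \in G(R)$. These functions therefore form a finite dimensional space, and so the union $T \sm R$ of their supports is thin. Thus $T \cap E_a$ is finite.
\end{proof}

\begin{coroll}\label{extend}
Let $Y$ be independent and $K$ remote. Then there is an independent set $Y'$ with $Y \se Y' \se Y \cup K$ and $\spn{K} \se \spn{Y'}$.
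\end{coroll}
\begin{proof}
With $T$ as above, use Lemma \ref{facts}(3) to extend $Y \cap T$ to a base $B$ of $T$, and let $Y' = Y \cup B$. A dependence supported in $Y'$ is supported in $Y' \cap T = B$, so it is 0. By Lemma \ref{thinspan}, $\spn{K} \se \spn{T} = \spn{B}$.
\end{proof}

\begin{prop}\label{tame}
If $f$ is separable and $M_{ts}(f)$ is a matroid, then it is tame and $f$ has the blocking property.
\end{prop}
\begin{proof}
Let $o$ be a circuit meeting a cocircuit $b$. Apply Lemma \ref{teeth} with $K = o$ and with $Y$ a base of $E \sm b$. For $e \in o \cap b$ the set $Y + e$ is a base, and the fundamental circuits of the other elements of $o \cap b$ lie in $T$. So $T \sm b$ is a hyperplane of the restriction to $T$. Its complement $o \cap b$ is finite by Lemma \ref{facts}(3).

Thus all cocircuits are sparse. If a set does not span $e$, then it avoids some cocircuit containing $e$, and we can take this cocircuit as $J$.
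\end{proof}

For the next three lemmas, suppose that $f$ is separable and has the blocking property.

\begin{lem}\label{trans}
If $Y$ spans every element of $X$ and $X$ spans $e$, then $Y$ spans $e$.
\end{lem}
\begin{proof}
Suppose not, and take $J$ as in the blocking property. There is a circuit $o$ with $e \in o \se X + e$. Only finitely many elements of $o - e$ lie in $J$, and each of them is spanned by $Y \se E \sm J$. So $E \sm J$ spans $e$, a contradiction.
\end{proof}

\begin{lem}\label{guts}
Let $Q$ have finite order and let $Y \se Q$ be independent. Then there is a sparse set $J$ disjoint from $Y$ with $G_{E \sm J}(Q) = G_Y(Q)$.
\end{lem}
\begin{proof}
Finite unions of sparse sets are sparse, and $G(Q)$ has finite dimension. So it is enough to find, for each $v \in G(Q) \sm \spn{Y}$, a sparse $J$ disjoint from $Y$ with $v \notin \spn{E \sm J}$. By Lemma \ref{approx}, $v$ is in the thin span of a remote set. So by Corollary \ref{extend} we have $v = \partial c$ with $c$ supported in an independent set $Y' \supseteq Y$. Pick $x \in \supp(c) \sm Y$, and let $J$ be given by the blocking property for $Y' - x$ and $x$. Then $\spn{E \sm J}$ contains $v - c(x)f(x)$ but not $f(x)$, so it does not contain $v$.
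\end{proof}

We shall approximate a base from below by independent sets and from above by spanning sets. The following lemma gives one step.

\begin{lem}\label{step}
Let $\Qcal$ be a splitting of $P$, and let $Y \se S \se P$ with $Y$ independent. Then there are sets $Y \se Y' \se S' \se S$, with $Y'$ independent, such that
\begin{enumerate}
\item $G_S(Q) \se \spn{Y'}$ and $G_{S'}(Q) = G_{Y'}(Q)$ for all $Q \in \Qcal$;
\item $S'$ spans every element of $S$;
\item each circuit in $S'$ lies in a single part of $\Qcal$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{approx}, for each $Q \in \Qcal$ there is a remote set $K_Q \se S \cap Q$ with $G_S(Q) \se \spn{K_Q}$. We first extend $Y$ within $S$ to an independent set $Y'$ whose thin span includes all the $\spn{K_Q}$.

If $\Qcal$ is circuit-finite, we well-order it and apply Corollary \ref{extend} to each $K_Q$ in turn, taking unions at limit steps. These unions are independent, because the elements added at step $Q$ lie in $Q$ and each circuit meets only finitely many parts.

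If $\Qcal$ is row-finite, then $K = \bigcup_Q K_Q$ is remote. Indeed, let $Q_1, \ldots, Q_m$ be the parts meeting a given $E_a$, and let $R$ be a set of finite order which includes $K_{Q_1} \cup \dots \cup K_{Q_m}$ and meets $E_a$ finitely. Then $R \cup (P \sm \bigcup_i Q_i)$ has finite order, includes $K$ and meets $E_a$ finitely. So a single application of Corollary \ref{extend} suffices.

Now fix $Q$, and take $J$ as in Lemma \ref{guts} for $Y' \cap Q$. Consider the sets $Z$ with
$$(S \cap Q) \sm J \se Z \se S \cap Q \quad\text{and}\quad G_Z(Q) = G_{Y'}(Q).$$
One of these is $(S \cap Q) \sm J$. They are closed under unions of chains, by Lemma \ref{approx} and the sparseness of $J$. Let $S_Q$ be a maximal one, and let $S' = \bigcup_Q S_Q$. Then $Y' \se S'$ and (1) holds.

If $e \in (S \cap Q) \sm S_Q$, then by maximality there is $v \in G_{S_Q + e}(Q)$ outside $\spn{S_Q}$. So $f(e) \in \spn{S_Q} + kv$. Since $v \in G_S(Q) \se \spn{Y'}$, this gives (2).

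Finally, let $c$ be a circuit vector supported in $S'$. For each $Q$ meeting its support, (1) gives a function $y^Q$ supported in $Y' \cap Q$ with $\partial y^Q = \partial c_Q$. Each $E_a$ meets only finitely many of these parts, so $\sum_Q y^Q$ is a dependence. As $Y'$ is independent, every $y^Q$ is 0. So every $c_Q$ is a dependence, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Proposition \ref{tame}, it remains to show that $M_{ts}(f)$ is a matroid if $f$ is separable and has the blocking property.

Let $I$ and $I'$ be as in (I3). Then $I'$ spans every column and $I$ does not. By Lemma \ref{trans}, some $x \in I'$ is not spanned by $I$, and so $I + x$ is independent.

Our hypotheses pass to restrictions of $f$. So for (IM) it suffices to show that, if $f$ is connected with $|E| \geq 2$, then any independent set $I$ extends to an independent set spanning every column. Take an exhaustive decomposition, by Proposition \ref{exhaust}. Let $Y_0 = I$ and $S_0 = E$. Given $Y_n$ and $S_n$, apply Lemma \ref{step} to $Y_n \cap P$ and $S_n \cap P$ for each $P \in \Pcal_n$, and let $Y_{n+1}$ and $S_{n+1}$ be the unions of the resulting sets. By induction, each circuit in $S_n$ lies in a single part of $\Pcal_n$. In particular $Y_{n+1}$ is independent. By Lemma \ref{trans}, each $S_n$ spans every column.

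Let $B = \bigcup_n Y_n$. This lies in every $S_n$, so a circuit in $B$ would lie in a single part of every $\Pcal_n$. It would then be a singleton, and so would lie in some $Y_n$. Thus $B$ is independent.

Now let $e \in E$, and choose $n \geq 1$ with $\{e\} \in \Pcal_n$. Suppose first that $e \in S_n$. Since $e$ lies in a circuit, we have $f(e) \in G_{S_{n-1}}(\{e\}) \se \spn{Y_n}$. Suppose instead that $e \notin S_n$, and take a circuit vector $c$ supported in $S_n + e$ with $c(e) = -1$. For each $Q \neq \{e\}$ in $\Pcal_n$ meeting its support we have $\partial c_Q \in G_{S_n}(Q) = G_{Y_n}(Q)$, so $\partial c_Q = \partial y^Q$ with $y^Q$ supported in $Y_n \cap Q$. By \eqref{both}, the function $y = \sum_Q y^Q$ has thin support, and $\partial y = f(e)$. In both cases $B$ spans $e$.
\end{proof}

\section{Sufficient conditions for the blocking property}\label{block}

\begin{prop}\label{rayless}
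Suppose that $f$ has a decomposition in which no $E_a$ meets all the parts of a branch. Then $f$ has the blocking property.
\end{prop}
\begin{proof}
Let $e \notin Y$, and suppose that $E \sm J$ spans $e$ for every sparse $J$ disjoint from $Y$. We must show that $Y$ spans $e$.

For $Q$ of finite order, let $U(Q)$ be the intersection of the spaces $G_{E \sm J}(Q)$ over all such $J$. As the dimensions are finite, there is a single sparse $J_Q \se Q \sm Y$ with $U(Q) = G_{E \sm J_Q}(Q)$. Since we may add $e$ to any $J$, our assumption says that $f(e) \in U(E - e)$. Note also that $U(\{x\}) = 0$ if $x \notin Y$.

\begin{sublem}
Let $\Qcal$ be a splitting of $P$, and let $v \in U(P)$. Then $v$ is a pointwise sum $\sum_{Q \in \Qcal} v_Q$ with $v_Q \in U(Q)$, where each $E_a$ meets only finitely many of the parts $Q$ with $v_Q \neq 0$.
\end{sublem}
\begin{proof}
If $\Qcal$ is circuit-finite then $J = \bigcup_Q J_Q$ is sparse, so $v \in G_{E \sm J}(P)$. Take $c$ as in Lemma \ref{approx} and let $v_Q = \partial c_Q$. Only finitely many of these vectors are nonzero.

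If $\Qcal$ is row-finite, then each row gives an affine equation in finitely many of the coordinates of the $v_Q$, taken with respect to bases of the $U(Q)$. Finitely many of these equations involve only finitely many parts $Q_1, \ldots, Q_m$. The set $J = J_{Q_1} \cup \dots \cup J_{Q_m}$ is sparse, so $v = \partial c_P$ for a dependence $c$ vanishing on $J$. Then the vectors $v_{Q_i} = \partial c_{Q_i}$ solve those equations. Now apply Lemma \ref{facts}(1).
\end{proof}

Remove $e$ from all parts of the decomposition, to obtain successive splittings of $E - e$. Starting with $v_{E - e} = f(e)$, use the sublemma to assign a vector $v_Q \in U(Q)$ to each part. We stop at singletons, and we split a zero vector into zeros. If we reach a singleton $\{x\}$ with a nonzero vector, then $x \in Y$, and we define $c(x)$ by $v_{\{x\}} = c(x)f(x)$. Let $c$ be 0 elsewhere.

For each row $a$, the parts which meet $E_a$ and have a nonzero vector form a finitely branching tree. By assumption it has no infinite branch, so it is finite. Therefore $\supp(c) \cap E_a$ is finite, and summing over this tree gives $\partial c(a) = f(e)(a)$. So $Y$ spans $e$.
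\end{proof}

\begin{coroll}\label{countable}
If $f$ is separable and has only countably many infinite rows, then $M_{ts}(f)$ is a tame matroid.
\end{coroll}
\begin{proof}
We may assume that $f$ is connected with $|E| \geq 2$. Apply Proposition \ref{exhaust} with $A_0$ the set of infinite rows. Since branches have empty intersection, they eventually avoid each finite $E_a$ as well. Now use Proposition \ref{rayless} and Theorem \ref{crit}.
\end{proof}

If there are uncountably many infinite rows then we cannot list them all along a branch. Instead we use the support graph to tell us which of them matter.

\begin{proof}[Proof of Theorem \ref{fans}]
The hypotheses pass to restrictions, so we may assume that $f$ is connected with $|E| \geq 2$. Let $N(e)$ be the set of infinite rows adjacent to the column $e$. In $\Gamma_f$, every $E_a$ is finitely separated from every circuit and from every $N(e)$.

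Suppose a finite set $Z$ separates $K$ from $L$. Let $X$ be the union of $Z$ with the components of $\Gamma_f - Z$ meeting $K$. Then $K \se X$, and both $\mu_f(X)$ and $X \cap L$ are finite. By Lemma \ref{conn} it follows that $f$ is separable. It also follows that Lemma \ref{partition}, applied to $\mu_f$ and $L$, gives a partition of $A \cup E$ whose trace on $E$ is a splitting in each of the following cases:
\begin{itemize}
\item $L$ is some $E_a$, when the splitting is circuit-finite;
\item $L$ is some $N(e)$ or a finite union of circuits, when it is row-finite.
\end{itemize}

We repeat the construction in Proposition \ref{exhaust} with these sets as tasks. The parts are now sets $X \se A \cup E$ with $\mu_f(X)$ finite, and their nonempty traces on $E$ form the decomposition. When $X$ is created, we choose a finite set $Z(X)$ covering the edges leaving it. Writing $P = X \cap E$, we give $X$ the tasks
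$$K(P), \qquad E_a \text{ for } a \in A(P) \cup (Z(X) \cap A), \qquad N(e) \text{ for } e \in Z(X) \cap E.$$

Let $X_0 \supseteq X_1 \supseteq \cdots$ be parts whose traces form a branch. Each task of each $X_n$ is disjoint from all sufficiently late $X_m$. So by Lemma \ref{empty} no column lies in all the $X_n$. Suppose for a contradiction that some $E_a$ meets every $X_n$. Then it meets each of them infinitely. Also $a$ lies in no $Z(X_n)$, since otherwise $E_a$ would be a task. As $a$ has infinitely many neighbours in $X_n$, this forces $a \in X_n$ for all $n$. Now pick $e \in E_a$ and $n$ with $e \notin X_n$. The edge $ae$ leaves $X_n$, so $e \in Z(X_n)$. But then $N(e)$ is a task containing $a$, which is the desired contradiction.

The result now follows from Proposition \ref{rayless} and Theorem \ref{crit}.
\end{proof}

Separability alone does not imply the blocking property. To see this we adapt the use of undetermined games in \cite{det}.

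\begin{example}\label{game}
Two players take turns to choose the terms of a binary sequence, and the first player wins if it lies in a set $\Psi$. Choose $\Psi$ so that neither has a winning strategy. Take columns $x_t$ and $x'_t$ for each finite binary sequence $t$, and a column $s_t$ for each $t$ of even length. Take the rows given by the equations $x_t = x'_t$ and
$$x_t = s_t + x_{t0} + x_{t1} \quad (|t| \text{ even}), \qquad x_t = x_{t0} \text{ and } x_t = x_{t1} \quad (|t| \text{ odd}),$$
together with a row $\sum_{t \subset \beta} (x_t - x'_t) = 0$ for each infinite sequence $\beta \notin \Psi$. The only effect of this last row is to make almost all the $x_t$ along $\beta$ vanish.

Let $P_t$ be the set of columns indexed by $t$ and its extensions. If a dependence $c$ vanishes at $x_t$ then $c_{P_t}$ is a dependence. So $P_t$ has order at most 1, and for $\beta \notin \Psi$ each circuit avoids $P_t$ for some $t \subset \beta$. Thus the family is separable.

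Let $e = x_\emptyset$, and let $Y$ consist of all other $x_t$ and all $x'_t$. If $Y$ spanned $e$, the first player could win by following nonzero values of a dependence. So it does not. Suppose that $J$ is as in the blocking property. Call $t$ {\em live} if the equations indexed by $t$ and its extensions have a solution with thin support in $P_t$, with $x_t = 1$, and with $s_u = 0$ whenever $s_u \in J$. Otherwise call $t$ {\em dead}. The empty sequence is dead. A dead $t$ of odd length has a dead child. A dead $t$ of even length has two dead children, and $s_t \in J$.

So the second player can keep all positions dead. As this strategy does not win, there is some $\beta \in \Psi$ with all initial segments dead. Consider the sequences $u$ of even length which leave $\beta$ at their last step. If almost all were live, we could combine their solutions with a tail of $\beta$ to find a live initial segment of $\beta$. So infinitely many of the $s_u$ lie in $J$. But the columns $x_t, x'_t$ along $\beta$ and all the $x_u, x'_u, s_u$ form a circuit, so $J$ is not sparse. Hence this thin sums system is not a matroid.
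\end{example}

\section{Bean subgraphs}\label{bean}

\begin{lem}\label{notmat}
If $\Gamma$ has a Bean subgraph, then over every field it supports a family $f$ such that $M_{ts}(f)$ is not a matroid.
\end{lem}
\begin{proof}
Let the fan consist of paths $F_i$ from $a$ to rows $r_i$ of $T$. Root $T$ at a column $z$, so that each row of $T$ has a parent and a single child. Let $x_i$ be the child of $r_i$. By Ramsey's theorem we may discard paths so that either the remaining rows form an increasing chain $r_1, r_2, \ldots$ in the tree order, or they form an antichain $r_0, r_1, \ldots$.

Give each row of $T$ the entry $1$ at its child and $-1$ at its parent. Give $r_i$ also the entry $-1$ at the last column of $F_i$. Give each inner row of $F_i$ the entries $1$ and $-1$ at its two neighbours on $F_i$, and give $a$ the entry $1$ at the first column of each $F_i$. Let all other entries be 0.

A dependence $c$ then takes a constant value $t_i$ on the columns of $F_i$. The row $a$ says that almost all $t_i$ vanish and that $\sum_i t_i = 0$. Subject to this, the $t_i$ and $c(z)$ can be chosen freely. For $i \geq 1$ we have $c(x_i) = c(z) + t_1 + \dots + t_i$ in the case of a chain, and $c(x_i) = c(z) + t_i$ in the case of an antichain. So in both cases, given values at $z, x_1, x_2, \ldots$ extend to a dependence iff $c(x_i) = c(z)$ for almost all $i$.

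Let $Y = E \sm \{z, x_1, x_2, \ldots\}$. Then $Y$ spans each $x_i$ and $Y \cup \{x_1, x_2, \ldots\}$ spans $z$, but $Y$ does not span $z$. By Lemma \ref{facts}(4), this cannot happen in a matroid.
\end{proof}

\begin{lem}\label{colfan}
If in $\Gamma_f$ a row $a$ sends an infinite fan to the infinite rows adjacent to a column $e$, then $\Gamma_f$ has a Bean subgraph.
\end{lem}
\begin{proof}
We choose paths $F_i$ from the fan and columns $x_i$ recursively. Let $F_i$ be a new path avoiding $e, x_1, \ldots, x_{i-1}$, and let $r_i$ be its last vertex. As $r_i$ is an infinite row, it has a neighbour $x_i$ which is different from those columns and lies on none of $F_1, \ldots, F_i$. Take $T$ to be the union of the paths $e r_i x_i$.
\end{proof}

\begin{lem}\label{circfan}
If in $\Gamma_f$ a row $a$ sends an infinite fan to a circuit $o$, then $\Gamma_f$ has a Bean subgraph.
\end{lem}
\begin{proof}
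Let $H$ be the subgraph induced by $o$ and the rows adjacent to it. Each row has finite degree at least 2 in $H$, and $H$ is connected by the minimality of $o$. We shall repeatedly pass to infinite subfamilies of the fan.

Let its paths $F_i$ end with the edges $r_i x_i$, where $x_i \in o$. Since $E_a \cap o$ is finite we may assume that $r_i \neq a$. Choose a second neighbour $x'_i \in o$ of $r_i$. If infinitely many $x'_i$ coincide, we can take $T$ to be the union of the corresponding paths $x'_i r_i x_i$. So we may assume that the finite trees $D_i = (F_i - a) + r_i x'_i$ are disjoint.

The graph $H - a$ has finitely many components. So it contains a comb or a subdivided star with infinitely many of the $x_i$ as its teeth or leaves. Let $R$ be the spine of the comb, taken to start at a column, or the centre of the star, which is necessarily a column. In the second case we may assume that no $D_i$ contains $R$. If $D_i$ meets $R$, let $W_i$ be a single common vertex. Otherwise, let $W_i$ be the path of the comb or star from $R$ towards $x_i$, stopped at its first vertex in $D_i$. As the $D_i$ and $W_i$ are finite, we may assume that the graphs $D_i \cup W_i$ are disjoint, except at the centre of the star.

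Suppose that for infinitely many $i$ either $F_i$ or $W_i$ contains a row of $R$. If $F_i$ does, then its first vertex on $R$ is a row, since its only column in $o$ is its last vertex. If only $W_i$ does, then $D_i$ avoids $R$. In both cases $F_i \cup D_i \cup W_i$ contains a path from $a$ whose first vertex on $R$ is a row. So we can take $T = R$.

We may therefore assume that each $W_i$ starts at a column, and that $D_i$ meets $R$ at most in $x_i$ and $x'_i$. If both of these lie on $R$ for infinitely many $i$, choose infinitely many for which the segments $x_i R x'_i$ are disjoint. Replacing these segments by the paths $x_i r_i x'_i$ gives a ray $T$, and the paths $F_i - x_i$ form the required fan.

In the remaining case we may assume that each $D_i$ meets $R \cup W_i$ in just one vertex $w_i$. This vertex lies in $H$, so it is $x_i$, $x'_i$ or a row of $F_i$. If it is $x_i$ or $x'_i$, extend $W_i$ by the path $x_i r_i x'_i$ and stop $F_i$ at $r_i$. If it is a row, extend $W_i$ by the edge of $F_i$ following $w_i$ and stop $F_i$ at $w_i$. The union $T$ of $R$ with the extended paths is a tree in which every row has degree 2, and the shortened paths $F_i$ form the required fan.
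\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1), and (1) implies (3) by Lemma \ref{notmat}. If (3) holds and $f$ is supported on $\Gamma$, then $\Gamma_f$ has no Bean subgraph. By Lemmas \ref{colfan} and \ref{circfan}, Theorem \ref{fans} applies to $f$. This gives (2).
\end{proof}

\section{Tameness and minors}\label{wild}

The infinite rows in Example \ref{game} impose no new equation. Their only role is to restrict which sets are thin. We now use the same device to represent a wild matroid.

Let $Q$ be the graph with vertices $u_i$ and $v_i$ for $i \in \Nbb$, the edge $z = u_0v_0$, the {\em rail edges} $u_iu_{i+1}$ and $v_iv_{i+1}$, and the {\em diagonals} $u_iv_{i+1}$ and $v_iu_{i+1}$. Let $Q^+$ be obtained by subdividing each diagonal once. In either graph, call a double ray {\em straight} if it uses only finitely many diagonals. The finite cycles and straight double rays of $Q$ are the circuits of one of the wild matroids found by Bowler, Carmesin and Postle \cite{BCP}. We shall see that subdividing the diagonals turns it into a thin sums matroid.

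\begin{proof}[Proof of Theorem \ref{minors}]
Over any field, let $f$ be the incidence matrix of an orientation of $Q^+$, with one further row: the sum of the rows of all subdividing vertices. The dependences are those of the incidence matrix which use only finitely many diagonals. The support of a nonzero dependence has no vertex of degree 1, so it includes a cycle or a double ray. Hence the circuits are the finite cycles and the straight double rays, whatever the field.

We check that $M^+ = M_{ts}(f)$ is a matroid. Any two disjoint rays together contain almost all the $u_i$ and $v_i$, so a forest contains at most one double ray. For (IM), extend an independent set $I \se X$ to a maximal forest $F$ in $X$. If $F$ is independent we are done. Otherwise delete an edge $x \notin I$ of its double ray. Then either $F - x$ is maximal independent in $X$, or some $F - x + y$ is an independent maximal forest in $X$.

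For (I3) it suffices to show that if an independent set $I$ spans all of $o - e$, for a circuit $o$ containing $e$, then it spans $e$. Suppose not. Then $e$ joins two components of the spanning subgraph with edge set $I$. Let $K$ be one of them, finite if possible, and let $b$ be the set of edges leaving $K$.

If $K$ is finite then $I$ spans no edge of $b$, so $o \cap b = \{e\}$. This is impossible for a cycle or a double ray. If both components are infinite, then $I + e$ contains a double ray, which is not straight. Any double ray in a set $I + x$ with $x \in b$ has the same tails. So again $I$ spans no edge of $b$, and $o \cap b = \{e\}$. But now $b$ contains infinitely many rail edges, so every straight double ray meets it infinitely. Every cycle meets it evenly, so this is a contradiction.

The set of all edges on diagonals is independent, and adding any other edge to it gives a base. So its complement, which consists of $z$ and the rail edges, is a cocircuit. It is also a straight double ray. Thus $M^+$ is wild.

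Let $M$ be obtained from $M^+$ by contracting one edge from each subdivided diagonal. Its circuits are the finite cycles and straight double rays of $Q$, and it has the same infinite cocircuit. Suppose that $M = M_{ts}(g)$ over some field, and let $L$ be the support of a row of $g$. Then $L$ meets each circuit finitely, and never in just one edge. In particular it contains only finitely many rail edges. Each sufficiently distant diagonal forms a straight double ray with tails of the two rails which avoid $L$, and so it does not lie in $L$. Thus every row of $g$ is finite. By Lemma \ref{facts}(3) all cocircuits of $M$ are finite, a contradiction.
\end{proof}

\section{Overview of the connections to graphs and complexes}\label{summary}

If all rows of $f$ are finite, then no row sends an infinite fan anywhere. So the families of Bruhn and Diestel satisfy the hypothesis of Theorem \ref{fans}. If instead all columns have finite support, then the second half of that hypothesis is vacuous and only the circuits need to be checked.

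This happens for the incidence matrix of a graph $G$. Loops aside, the support graph is then obtained by subdividing every edge of $G$, and the infinite circuits are the double rays. An infinite fan from a vertex to a double ray yields a subdivision of the Bean graph. So we recover Higgs' sufficient condition, together with the tameness of the resulting matroid.

The same reasoning applies in higher dimensions. For a simplicial complex, let $f$ be the boundary matrix from the $n$-faces to the $(n-1)$-faces. The dependences are the possibly infinite $n$-cycles over $k$ which use only finitely many $n$-faces at each $(n-1)$-face.

\begin{coroll}
Suppose that, in the incidence graph of the $(n-1)$-faces and $n$-faces of a simplicial complex, no $(n-1)$-face sends an infinite fan to a minimal support of a nonzero $n$-cycle. Then these minimal supports are the circuits of a tame matroid. \qed
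\end{coroll}

By \cite{AB}, the duals and minors of all these matroids are again thin sums matroids. The matroid $M^+$ of Section \ref{wild} shows that a thin sums matroid need not have any separable representation. For tame matroids, the part of Question \ref{whenmat} which we leave open is the following. For countable $E$ it has a positive answer, by the axioms of \cite{det}.

\begin{question}
Does the blocking property imply that $M_{ts}(f)$ is a matroid, even if $f$ is not separable?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB}
H.~Afzali and N.~Bowler.
\newblock Thin sums matroids and duality.
\newblock arXiv:1204.6294, 2012.

\bibitem{problems}
N.~Bowler.
\newblock Open problems about infinite matroids, day I, Problem 1.1.
\newblock \texttt{www.math.uni-hamburg.de/home/bowler/OP1.pdf}.

\bibitem{exmin}
N.~Bowler and J.~Carmesin.
\newblock An excluded minors method for infinite matroids.
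\newblock arXiv:1212.3939, 2012.

\bibitem{det}
N.~Bowler and J.~Carmesin.
\newblock Infinite matroids and determinacy of games.
\newblock arXiv:1301.5980, 2013.

\bibitem{trees}
N.~Bowler and J.~Carmesin.
\newblock Infinite trees of matroids.
\newblock arXiv:1409.6627, 2014.

\bibitem{BCP}
N.~Bowler, J.~Carmesin, and L.~Postle.
\newblock Reconstruction of infinite matroids from their 3-connected minors.
\newblock arXiv:1606.04235, 2016.

\bibitem{BD}
H.~Bruhn and R.~Diestel.
\newblock Infinite matroids in graphs.
\newblock arXiv:1011.4749, 2010.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh, and P.~Wollan.
\newblock Axioms for infinite matroids.
\newblock arXiv:1003.3919, 2010.

\bibitem{BG}
H.~Bruhn and A.~Georgakopoulos.
\newblock Bases and closed spaces with infinite sums.
\newblock Preprint, 2007.

\bibitem{topcycles}
J.~Carmesin.
\newblock Topological cycle matroids of infinite graphs.
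\newblock arXiv:1412.0830, 2014.

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, fifth edition.

\bibitem{Higgs}
D.A. Higgs.
\newblock Infinite graphs and matroids.
\newblock In {\em Recent Progress in Combinatorics}, Academic Press, 1969, pp.~245--253.

\bibitem{Marx}
D.~Marx.
\newblock Parameterized graph separation problems.
\newblock {\em Theoret. Comput. Sci.}, 351:394--406, 2006.

\end{thebibliography}

\end{document}
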